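\documentclass[12pt]{amsart}

\usepackage{amscd, amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Maps}{Maps}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm_int}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Twisted squaring and real Calabi-Yau threefolds]{A short proof of the twisted squaring formula for real Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Calabi-Yau threefold with one of Gross' torus fibrations and a real structure twisted by a Lagrangian section. Matessi, extending a theorem of Arg\"uz and Prince, proved that the connecting homomorphism which governs the mod $2$ cohomology of the real part is mirror to the map $D \mapsto D^2 + DL$, where $L$ is the class mirror to the section. We give a proof with no case distinctions. For a suitable lift of a cocycle representing $D$, the coboundary is the sum of the four vertices of a parallelogram, and the wedge product of its sides is the usual cocycle for $D(D+L)$.
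\end{abstract}

\maketitle

\section{Introduction}

Let $\iota$ be a real structure on a manifold $X$ and let $\Sigma$ be its fixed point set. By the Smith-Thom inequality, the total $\Z_2$ Betti number of $\Sigma$ is at most that of $X$. To compute the difference one needs an exact sequence, or a spectral sequence, relating the two cohomologies, together with a formula for its boundary maps. For Calabi-Yau threefolds fibred in tori, mirror symmetry provides such a formula. The purpose of this note is to derive it from one elementary fact about parallelograms over $\Z_2$.

\subsection{Real structures on torus fibrations}
Let $f: X \rightarrow B$ and $\check f: \check X \rightarrow B$ be a mirror pair of three-torus fibrations, as constructed by Gross \cite{TMS}. Duality between the fibres gives isomorphisms
\begin{equation} \label{mirror}
R^p f_{\ast} \Z_2 \cong R^{3-p} \check f_{\ast} \Z_2 .
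\end{equation}
Casta\~no-Bernard, Matessi and Solomon \cite{CBMS} associate to a Lagrangian section $\tau$ a fibre preserving real structure $\iota_\tau$. We write $\Sigma_\tau$ for its fixed point set and $\pi_\tau: \Sigma_\tau \rightarrow B$ for the projection. The section also has a mirror class $L_\tau \in H^1(B, R^1 \check f_\ast \Z_2)$.

For $\tau = 0$, Casta\~no-Bernard and Matessi \cite{CBM} placed the cohomology of the real part in a long exact sequence, and Arg\"uz and Prince \cite{AP} identified the connecting homomorphism with the squaring of divisors on $\check X$. Matessi \cite{M} extended both results to the twisted case and used them to construct a connected $(M-2)$-real quintic.

\subsection{Main results}
We give new proofs of the following two theorems of \cite{M}. The first is needed to state the second, which is the main one.

\begin{thm_int} \label{int1}
Let $\mathcal L^1_\tau \subset \pi_{\tau \ast} \Z_2$ be the sheaf of functions which are affine on the regular fibres of $\pi_\tau$ and let $\mathcal L^2_\tau$ be the quotient, so that
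\begin{equation} \label{seq1}
0 \longrightarrow \mathcal L^1_\tau \longrightarrow \pi_{\tau \ast} \Z_2 \longrightarrow \mathcal L^2_\tau \longrightarrow 0
\end{equation}
is exact. Then there are exact sequences of sheaves on $B$
\begin{equation} \label{seq2}
0 \longrightarrow \Z_2 \longrightarrow \mathcal L^1_\tau \stackrel{\Lin}{\longrightarrow} R^1 f_\ast \Z_2 \longrightarrow 0,
\end{equation}
\begin{equation} \label{seq3}
0 \longrightarrow R^2 f_\ast \Z_2 \stackrel{\kappa}{\longrightarrow} \mathcal L^2_\tau \stackrel{\epsilon}{\longrightarrow} \Z_2 \longrightarrow 0.
\end{equation}
\end{thm_int}

The maps are those of \cite{M}: $\Lin$ takes the linear part, $\kappa$ sends a non-zero vector to the class of the indicator function of a line with that direction, and $\epsilon$ sums over the fibre. Let $\beta$ be the connecting homomorphism of \eqref{seq1} and define $\beta'$ by the diagram
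\[
\begin{CD}
H^1(B, R^2 f_\ast \Z_2) @>\beta'>> H^2(B, R^1 f_\ast \Z_2) \\
@V\kappa VV @AA\Lin A \\
H^1(B, \mathcal L^2_\tau) @>\beta>> H^2(B, \mathcal L^1_\tau).
\end{CD}
\]

\begin{thm_int} \label{int2}
Under the isomorphisms \eqref{mirror}, every $D \in H^1(B, R^1 \check f_\ast \Z_2)$ satisfies
\[ \beta'(D) = D^2 + D L_\tau \quad \text{in } H^2(B, R^2 \check f_\ast \Z_2). \]
\end{thm_int}

We make no assumption on the cohomology of $B$, $X$ or $\check X$. We also allow $\tau = 0$, which gives the formula of Arg\"uz and Prince.

\subsection{Comparison with earlier work}
Like \cite{AP} and \cite{M}, we compute with \v Cech cochains, and we take from \cite{M} the local description of $\Sigma_\tau$ and the representation of vectors by lines. The proof in \cite{M} arrives at a sum of three lines in $\Z_2^3$. It distinguishes four cases according to their mutual position, and in each case it compares the result with a formula for the cup product. We lift the cocycle so that two of the three lines always share their base point. This point cancels, and the four remaining points form a parallelogram whose sides are the two factors of the cup product. Thus no cases and no bases are needed, and the covering need not be Leray or adapted to the discriminant.

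The fact about parallelograms (Lemma \ref{parallelogram}) is standard, and it is essentially the first of the four cases in \cite{M}. Our observation is that it suffices for the whole theorem. It also gives Theorem \ref{int1}, where we check exactness over the discriminant as well.

There are related results for patchworked hypersurfaces, where \eqref{seq1} is replaced by the spectral sequence of Renaudineau and Shaw \cite{RS}. Their filtration rests on the same correspondence between affine subspaces and wedge products. Its first page is studied by Chenal \cite{C} and, by means of mirror symmetry, by Matessi and Renaudineau \cite{MR1}, who announce a tropical analogue of Theorem \ref{int2} in \cite{MR2}. A general description of cup squares as connecting maps is due to Poonen and Rains \cite{PR}. We use none of these results.

\subsection{Structure of the paper}
Sections \ref{fibrations} and \ref{real} fix the setting. Theorem \ref{int1} is proved in Section \ref{sequences} and Theorem \ref{int2} in Section \ref{connecting}. In Section \ref{last} the same choice of lift computes a boundary map which was left open in \cite{M}.

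\section{Torus fibrations and their mirrors} \label{fibrations}

\subsection{The fibrations}
Let $B$ be a three dimensional integral affine manifold with simple singularities. Its discriminant $\Delta$ is a trivalent graph. Let $B_0 = B - \Delta$ and let $\nu: B_0 \rightarrow B$ be the inclusion. The affine structure determines dual lattices $\Lambda \subset TB_0$ and $\Lambda^* \subset T^*B_0$. The fibrations $f$ and $\check f$ are Gross' compactifications of the torus bundles $T^*B_0/\Lambda^*$ and $TB_0/\Lambda$. The Lagrangian version of $f$, constructed in \cite{CB-M}, thickens $\Delta$ near some vertices. As in \cite{AP} and \cite{M}, all sheaves refer to the model in which $\Delta$ is a graph.

\subsection{The mirror isomorphisms}
Let $V = \Lambda^* \otimes \Z_2$, a local system of rank three on $B_0$, and let $\det: \bigwedge^3 V \rightarrow \Z_2$ be its unique volume form. Gross \cite{TMS} proves that $f$ and $\check f$ are $\Z_2$-simple, which means that
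\[ R^p f_\ast \Z_2 = \nu_\ast \textstyle\bigwedge^p V^*, \qquad R^p \check f_\ast \Z_2 = \nu_\ast \textstyle\bigwedge^p V. \]
In particular $\nu_\ast \Z_2 = \Z_2$. The isomorphisms \eqref{mirror} are the contractions with the volume form. From now on we use them to write
\[ R^2 f_\ast \Z_2 = \nu_\ast V, \qquad R^1 f_\ast \Z_2 = \nu_\ast V^* = \nu_\ast \textstyle\bigwedge^2 V, \]
so that $u \wedge v$ is identified with the linear form $\det(u, v, \cdot)$.

\subsection{Cochains}
Since $B$ is paracompact, sheaf cohomology, with its connecting homomorphisms and products, is the limit of \v Cech cohomology over all open coverings \cite[Ch.~II, \S\S5--6]{God}. We use cochains indexed by all ordered tuples, with no alternation condition. The product on the sheaves $R^p \check f_\ast \Z_2$ is the wedge product. Hence the cup product of two classes $C$ and $E$, of \v Cech degrees $p$ and $q$, is represented by
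\begin{equation} \label{cup}
(CE)_{i_0 \ldots i_{p+q}} = C_{i_0 \ldots i_p} \wedge E_{i_p \ldots i_{p+q}}.
\end{equation}

\section{The twisted real part} \label{real}

\subsection{The involution}
The real structure $\iota_\tau$ extends the involution $\alpha \mapsto -\alpha - \tau$ of $T^*B_0/\Lambda^*$. From its construction we need only that $\Sigma_\tau$ is a three dimensional manifold and that $\pi_\tau$ is proper with finite fibres (see \cite{CBMS} and \cite[\S1.3, \S3.2]{M}).

Over $B_0$ the fixed points are the solutions of $2\alpha = -\tau$. Thus $\pi_\tau$ restricts to a covering $\pi_0$ of $B_0$ of degree eight. Its fibre over $b$ is an affine space modelled on $V_b$, where the class of $\lambda \in \Lambda^*_b$ acts as translation by $\lambda/2$. We write this action as $(x, v) \mapsto x + v$.

\subsection{Local origins} \label{origins}
We recall the definition of $L_\tau$. One covers $B$ by open sets $U_i$ over which $\tau$ lifts to a one-form $\tilde \tau_i$. Only the restriction of $\tilde \tau_i$ to $U_i \cap B_0$ will matter. The differences $\tilde \tau_i - \tilde \tau_j$ form a cocycle with values in $\nu_\ast \Lambda^*$. Its reduction mod $2$, which we denote by $\{\tau_{ij}\}$, has values in $\nu_\ast V$ and represents $L_\tau$.

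The form $-\tilde \tau_i/2$ projects to a section $s_i$ of $\pi_0$ over $U_i \cap B_0$. On overlaps we have
\begin{equation} \label{transition}
s_j = s_i + \tau_{ij}.
\end{equation}
These data can be restricted to any refinement of the covering.

\subsection{Extension over the discriminant}
The following lemma lets us work on regular fibres only.

\begin{lem} \label{extension}
Restriction gives an isomorphism $\pi_{\tau \ast} \Z_2 \cong \nu_\ast \pi_{0 \ast} \Z_2$.
\end{lem}

\begin{proof}
A closed map of separable metric spaces with finite fibres cannot lower dimension \cite[Theorem VI 7]{HW}, so the closed set $Z = \pi_\tau^{-1}(\Delta)$ has dimension at most one. The complement of such a set in a connected three-manifold is non-empty and connected \cite[Theorem IV 4 and its corollaries]{HW}. Hence, for every open $W \subset \Sigma_\tau$, a locally constant function on $W - Z$ extends uniquely to one on $W$.
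\end{proof}

Therefore a section of $\pi_{\tau \ast} \Z_2$ over $U$, just like a section of $R^p f_\ast \Z_2$, is the same as a section over $U \cap B_0$. For example, if $s$ is a section of $\pi_0$ over $U \cap B_0$, the indicator function $\delta_s$ of its image is a section of $\pi_{\tau \ast} \Z_2$ over $U$.

\section{Parallelograms and the exact sequences} \label{sequences}

\subsection{One fibre}
Fix $b \in B_0$ and let $S = \pi_\tau^{-1}(b)$. For $p \in S$, let $\delta_p: S \rightarrow \Z_2$ be the indicator function of $p$.

\begin{lem} \label{parallelogram}
For all $p \in S$ and $u, v \in V_b$, the function
\[ \delta_p + \delta_{p+u} + \delta_{p+v} + \delta_{p+u+v} \]
is affine, with linear part $u \wedge v$.
\end{lem}

\begin{proof}
If $u \wedge v = 0$, then one of $u$, $v$, $u+v$ is zero and the four terms cancel in pairs. Otherwise the four points form the plane $\det(u, v, x - p) = 0$, whose indicator function is $x \mapsto 1 + \det(u, v, x - p)$.
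\end{proof}

Let $\kappa(v)$ be the class of $\delta_p + \delta_{p+v}$ modulo the space $\Aff(S)$ of affine functions. By the lemma it does not depend on $p$. It is therefore additive:
\[ \kappa(u) + \kappa(v) = [\delta_p + \delta_{p+u}] + [\delta_{p+u} + \delta_{p+u+v}] = \kappa(u+v). \]
The support of an affine function has $0$, $4$ or $8$ points. This shows that $\kappa$ is injective and that $\epsilon(g) = \sum_{x \in S} g(x)$ vanishes on $\Aff(S)$. Finally $\epsilon(g) = 0$ if and only if the support of $g$ is a disjoint union of pairs. We obtain the exact sequence
\begin{equation} \label{fibre_seq}
0 \longrightarrow V_b \stackrel{\kappa}{\longrightarrow} \Maps(S, \Z_2)/\Aff(S) \stackrel{\epsilon}{\longrightarrow} \Z_2 \longrightarrow 0.
\end{equation}

\subsection{Proof of Theorem \ref{int1}}
We work over an open set $U \subset U_i$, which may meet $\Delta$. The maps $\Lin$ and $\epsilon$ are defined fibre by fibre over $U \cap B_0$. The kernel of $\Lin$ is $\nu_\ast \Z_2 = \Z_2$, and a section $\ell$ of $\nu_\ast V^*$ is the linear part of $x \mapsto \ell(x - s_i)$. This proves that \eqref{seq2} is exact.

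For a section $v$ of $\nu_\ast V$, put $\kappa(v) = [\delta_{s_i} + \delta_{s_i + v}]$. Membership in $\mathcal L^1_\tau$ is tested on regular fibres, so $\kappa$ is independent of $i$, additive and injective, and $\epsilon \circ \kappa = 0$. The map $\epsilon$ is onto because $\epsilon(\delta_{s_i}) = 1$. Now let $g$ be a section of $\pi_{\tau \ast} \Z_2$ over $U$ with $\epsilon(g) = 0$. By \eqref{fibre_seq}, over each $b \in U \cap B_0$ the class of $g$ is $\kappa(v_b)$ for a unique $v_b \in V_b$. Since $g$ is locally constant, so is $b \mapsto v_b$. This defines a section $v$ of $\nu_\ast V$ over $U$ with $\kappa(v) = [g]$. Hence \eqref{seq3} is exact. \qed

\section{Computation of the connecting homomorphism} \label{connecting}

\subsection{Proof of Theorem \ref{int2}}
Represent $D$ by a cocycle $\{D_{ij}\}$ with values in $\nu_\ast V$, on a covering as in \S\ref{origins}. The cochain
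\[ \Gamma_{ij} = \delta_{s_j} + \delta_{s_j + D_{ij}} \]
lifts $\{\kappa(D_{ij})\}$ to $\pi_{\tau \ast} \Z_2$, so $\beta'(D)$ is represented by the linear part of $\partial \Gamma$. In the sum $\Gamma_{ij} + \Gamma_{jk} + \Gamma_{ik}$ the term $\delta_{s_k}$ occurs twice, which leaves
\[ (\partial \Gamma)_{ijk} = \delta_{s_j} + \delta_{s_j + D_{ij}} + \delta_{s_k + D_{jk}} + \delta_{s_k + D_{ik}}. \]
Since $s_k = s_j + \tau_{jk}$ and $D_{ik} = D_{ij} + D_{jk}$, on every regular fibre this is the function of Lemma \ref{parallelogram} with
\[ p = s_j, \qquad u = D_{ij}, \qquad v = D_{jk} + \tau_{jk}. \]
Its linear part is $D_{ij} \wedge (D_{jk} + \tau_{jk})$, which represents $D(D + L_\tau)$ by \eqref{cup}. \qed

\subsection{A remark on conventions}
This remark serves only for comparison with \cite{M}. There the line lifting $D_{ij}$ is based at $s_i$, and both the coboundary and the product are written as cyclic sums over the pairs $ij$, $jk$, $ki$. The lifts for $ki$ and $ik$ differ by a parallelogram with linear part $D_{ik} \wedge \tau_{ik}$. The cyclic expression for the product differs by the same term from the cocycle $(D_{ij} + \tau_{ij}) \wedge D_{jk}$, which represents $(D + L_\tau)D$. The two extra terms cancel, so the identity verified in \cite{M} amounts to Theorem \ref{int2} for the usual cup product \eqref{cup}.

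\section{The remaining boundary map} \label{last}

In \cite[\S7]{M} the sequences of Theorem \ref{int1} are assembled into a spectral sequence of Renaudineau-Shaw type. One boundary map of its first page is left undetermined in \cite[\S7.3]{M}, namely the connecting homomorphism
\[ \gamma: H^2(B, R^1 f_\ast \Z_2) \longrightarrow H^3(B, \Z_2) \]
of \eqref{seq2}. It can also be computed by basing the lift at the origin with the last index.

\begin{prop}
Under the isomorphisms \eqref{mirror}, we have $\gamma(C) = C L_\tau$ for every $C \in H^2(B, R^2 \check f_\ast \Z_2)$.
\end{prop}

\begin{proof}
Represent $C$ by a cocycle $\{C_{ijk}\}$ with values in $\nu_\ast V^*$, and lift $C_{ijk}$ to the affine function $A_{ijk}(x) = C_{ijk}(x - s_k)$. By the cocycle condition and \eqref{transition},
\[ (\partial A)_{ijkl}(x) = C_{ijk}(x - s_k) + (C_{jkl} + C_{ikl} + C_{ijl})(x - s_l) = C_{ijk}(\tau_{kl}). \]
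Under \eqref{mirror} this constant is $C_{ijk} \wedge \tau_{kl}$, which represents $C L_\tau$ by \eqref{cup}.
\end{proof}

\end{document}
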